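\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of equidistribution for moderately self-interacting diffusions on compact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holbach and Raimond proved that the occupation measure of a self-repelling diffusion on a compact Riemannian manifold converges almost surely and at a polynomial rate to the uniform distribution, provided the weight of the interaction is at most a small multiple of $\log t$. We give a short, self-contained proof. We freeze the drift over one mixing time by Girsanov's theorem and conclude with two applications of Gronwall's lemma. No Poisson equation, gradient estimate, logarithmic Sobolev inequality or pseudotrajectory is needed. The proof covers all bounded measurable test functions and replaces the dimension-dependent constant of the theorem by $3/2$.
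\end{abstract}

\section{Introduction and main result}

Let $\M$ be a smooth compact connected Riemannian manifold without boundary, and let $\cU$ be its normalized volume measure. Given $v\colon\M\to\R^N$ and a continuous weight $\beta\colon[0,\infty)\to\R$, we study a solution $X$ of
\begin{equation}\label{eq:sde}
    dX_t=\sqrt2\,dW_t(X_t)-\nabla(Y_t\cdot v)(X_t)\,dt,
\end{equation}
where
\begin{equation}\label{eq:Y}
    Y_t=\beta(t)\mu_t(v),\qquad \mu_t=\frac1t\int_0^t\delta_{X_s}\,ds,\qquad \mu_0=\delta_{X_0}.
\end{equation}
This is the self-interacting diffusion with kernel $V(x,y)=v(x)\cdot v(y)$. As usual, the Brownian vector field is realized as $dW_t(X_t)=\sum_{i=1}^d e_i(X_t)\circ dB^i_t$. Here $B$ is a $d$-dimensional Brownian motion for a filtration $(\cF_t)$ to which $X$ is adapted, and the smooth vector fields $e_i$ satisfy $\sum_i e_i^2=\Delta$. In particular, $\sum_i\langle w,e_i\rangle e_i=w$ for every tangent vector $w$.

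We write $|\cdot|$ for euclidean and Riemannian lengths and $\norm{f}_\infty=\sup_\M|f|$. The letters $C$ and $t_0$ stand for deterministic positive constants that may vary from line to line. They may depend on the model and on exponents that have been fixed, but not on time or on the vector $z$ below. In almost sure statements, the constant in $O(\cdot)$ may be random.

Our assumptions are those of \cite{HR}.

\begin{ass}\label{ass:v}
The function $v$ is smooth, $\norm{v}_\infty=1$ and $\cU(v)=0$.
\end{ass}

\begin{ass}\label{ass:beta}
The weight $\beta$ is differentiable, and for some $a>0$ and $\gamma\in(0,1]$,
\[
    |\beta(t)|\le a\log t\quad\text{and}\quad|\beta'(t)|\le Ct^{-\gamma}\quad\text{for all }t\ge t_0.
\]
\end{ass}

For $z\in\R^N$, define the Gibbs measure
\[
    \Pi(z)(dx)=\frac{e^{-z\cdot v(x)}}{\cU(e^{-z\cdot v})}\,\cU(dx),
\]
and let $\Lambda\in(0,1]$ be the supremum over $z$ of the largest eigenvalue of the covariance matrix $\Cov_{\Pi(z)}(v)$.

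\begin{ass}\label{ass:lower}
For some $\beta_0\in[0,1/\Lambda)$ we have $\beta(t)\ge-\beta_0$ for all $t\ge t_0$.
\end{ass}

We prove the following form of the theorem of Holbach and Raimond.

\begin{thm}\label{thm:main}
Suppose that Assumptions \ref{ass:v}, \ref{ass:beta} and \ref{ass:lower} hold with $\gamma>3a$. Then every bounded measurable $f\colon\M\to\R$ satisfies
\begin{equation}\label{eq:main}
    \limsup_{t\to\infty}\frac{\log|(\mu_t-\cU)(f)|}{\log t}\le-\eta\quad\text{almost surely,}
\end{equation}
where
\[
    \eta=\min\Big\{\frac12-a,\ \gamma-3a,\ 1-\Lambda\beta_0\Big\}>0.
\]
\end{thm}

\begin{remark}
The main theorem of \cite{HR} asserts \eqref{eq:main} for smooth $f$, under the condition $\gamma>2a\kappa$ and with the exponent $\min\{\gamma/2-a\kappa,\,1-\Lambda\beta_0\}$. The constant $\kappa$ depends only on $n=\dim\M$, and the value given there is $2(n+3)$. Since
\[
    \frac{\gamma-3a}{2}\le\min\Big\{\frac12-a,\ \gamma-3a\Big\}\quad\text{whenever }3a<\gamma\le1,
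\]
Theorem \ref{thm:main} contains that statement for every $\kappa\ge3/2$, in every dimension.
\end{remark}

\begin{example}[Moderate self-repulsion]
For $\beta(t)=b\log(1+t)$ with $b>0$, we may take $\gamma=1$, $\beta_0=0$ and any $a>b$. Theorem \ref{thm:main} thus applies for $b<1/3$, while $\kappa=2(n+3)$ requires $b<1/(4n+12)$.
\end{example}

\subsection{Context}

Self-interacting diffusions on compact manifolds with a constant weight go back to Bena\"im, Ledoux and Raimond \cite{BLR}, and logarithmic weights to Raimond \cite{Raimond}. Linearly growing weights call for other tools, see \cite{BG,Lorler}.

The proof in \cite{HR} builds on \cite{BLR,Raimond}. It solves a Poisson equation for the time-dependent generator and imports from \cite{Raimond} uniform bounds on the solution, its gradient and its time derivative. These bounds rest on logarithmic Sobolev inequalities and the Bakry--\'Emery criterion. It then derives a stochastic differential inequality for a corrected version of $|\mu_{e^t}(v)|^2$ and improves the resulting rate by repeated use of the law of the iterated logarithm. A result on pseudotrajectories from \cite{Benaim} completes the argument.

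We keep two ideas from \cite{HR}: the splitting \eqref{eq:split} below, and the use of the covariance of $\Pi(z)$ to obtain a restoring force. The remaining steps are replaced by a comparison with a process whose parameter was frozen a little earlier. This device is familiar from adaptive Markov chain Monte Carlo, where it underlies the mixingale arguments of \cite{HST,AR} and the coupling of \cite{RR}. Kleptsyn and Kurtzmann \cite{KK} freeze the drift of a self-attracting diffusion on $\R^d$ over successive time blocks. The spectral gap bound in Lemma \ref{lem:mix} is the perturbation argument of Holley and Stroock \cite{HS}. Lemma \ref{lem:lln} is in the spirit of Hoeffding-type bounds for dependent variables \cite{Rio}, and its proof by a differential inequality resembles Stein's method for concentration \cite{Chatterjee}. Our contribution is the observation that these elementary tools suffice for the whole theorem, including its rate.

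\subsection{Outline of proof}

For bounded measurable $f$, set
\[
    \xi_t(f)=f(X_t)-\Pi(Y_t)(f),\qquad R_t(f)=\int_0^t\xi_r(f)\,dr.
\]
As $\Pi(0)=\cU$, we have
\begin{equation}\label{eq:split}
    t(\mu_t-\cU)(f)=R_t(f)+\int_0^t\big(\Pi(Y_r)-\Pi(0)\big)(f)\,dr,
\end{equation}
so we need to bound $R_t$ and $Y_t$.

The exponents can be read off as follows, ignoring logarithms. If the drift is frozen near time $t$, the diffusion mixes in time $t^{2a}$. We therefore look back over a window of length $t^\rho$, with $\rho$ slightly above $2a$. In this window $Y$ moves by at most $t^{\rho-\gamma}$, so by Girsanov's theorem freezing it costs $t^{3\rho/2-\gamma}$ in total variation. This bounds the conditional mean of $\xi_t$ given the past before the window. Averaging over $t^{1-\rho}$ windows leaves fluctuations of size $t^{(\rho-1)/2}$. These two errors give the exponents $\gamma-3a$ and $1/2-a$ (Section \ref{sec:R}). Once $R_t(v)$ is known to be small, $Y_t$ is controlled path by path through an ordinary differential inequality, which gives the exponent $1-\Lambda\beta_0$ (Section \ref{sec:Y}).

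Besides standard stochastic calculus, we use two classical properties of the fixed manifold $\M$. They are the Poincar\'e inequality and the boundedness of the heat kernel at time one: for some $\lambda>0$,
\begin{align}
    \lambda\Var_\cU(g)&\le\cU(|\nabla g|^2)&&\text{for all smooth }g,\label{eq:poincare}\\
    \norm{e^{\Delta}g}_\infty&\le C\,\cU(|g|)&&\text{for all bounded measurable }g.\label{eq:heat}
\end{align}
Section \ref{sec:proof} contains the entire proof. Section \ref{sec:a} adds two complements on the role of $a$.

\section{Proof of the main result}\label{sec:proof}

The assumptions of Theorem \ref{thm:main} are in force throughout this section. Differentiating the definition of $\Pi$ gives
\begin{equation}\label{eq:dPi}
    \nabla_z\,\Pi(z)(f)=-\Cov_{\Pi(z)}(f,v),
\end{equation}
and hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lip}
    |\Pi(z)(f)-\Pi(z')(f)|\le\norm{f}_\infty|z-z'|.
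\end{equation}

\subsection{Controlling $R_t$}\label{sec:R}

Our goal here is the following estimate.

\begin{prop}\label{prop:R}
If $0<\delta<\min\{1/2-a,\,\gamma-3a\}$ and $f$ is bounded and measurable, then $R_t(f)=O(t^{1-\delta}\log t)$ almost surely.
\end{prop}

Let $(P^z_r)_{r\ge0}$ be the semigroup of the frozen diffusion, that is, of \eqref{eq:sde} with $Y\equiv z$. Its generator $\Delta-\langle\nabla(z\cdot v),\nabla\,\cdot\,\rangle$ is symmetric in $L^2(\Pi(z))$, with Dirichlet form $\Pi(z)(|\nabla g|^2)$. The first lemma measures the cost of freezing. It does not use \eqref{eq:Y}.

\begin{lem}\label{lem:freeze}
Let $X$ solve \eqref{eq:sde} for some continuous adapted process $Y$. Let $s<t$, and let $z\in\R^N$ and $\eps\ge0$ be bounded $\cF_s$-measurable random variables with $|Y_r-z|\le\eps$ for all $r\in[s,t]$. Then, for every bounded measurable $g$,
\[
    \big|P^z_{t-s}g(X_s)-\E[g(X_t)\mid\cF_s]\big|^2\le\big(e^{C\eps^2(t-s)}-1\big)\,\E[g(X_t)^2\mid\cF_s].
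\]
\end{lem}

\begin{proof}
Put $h^i_r=2^{-1/2}\langle\nabla((Y_r-z)\cdot v),e_i\rangle(X_r)$, so that $|h_r|^2\le C\eps^2$ on $[s,t]$, and
\[
    D=\exp\Big(\int_s^th_r\cdot dB_r-\frac12\int_s^t|h_r|^2dr\Big).
\]
Then $\E[D\mid\cF_s]=1$ and $\E[D^2\mid\cF_s]\le e^{C\eps^2(t-s)}$. By Girsanov's theorem, under the measure $D\,d\P$ the process $X$ solves the frozen equation with parameter $z$ on $[s,t]$. The difference to be estimated is therefore $\E[(D-1)g(X_t)\mid\cF_s]$, and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

The second lemma says that the frozen diffusion mixes. Its crude prefactor will be harmless.

\begin{lem}\label{lem:mix}
For all $z\in\R^N$, $r\ge1$ and measurable $f$ with $\norm{f}_\infty\le1$,
\[
    \norm{P^z_rf-\Pi(z)(f)}_\infty\le C\exp\big(C|z|^2-\lambda re^{-2|z|}\big).
\]
\end{lem}

\begin{proof}
The density $p=d\Pi(z)/d\cU$ satisfies $1\le\max p\le e^{2|z|}\min p$. By \eqref{eq:poincare}, for smooth $u$,
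\[
    \lambda\Var_{\Pi(z)}(u)\le\lambda(\max p)\Var_\cU(u)\le(\max p)\,\cU(|\nabla u|^2)\le e^{2|z|}\,\Pi(z)(|\nabla u|^2).
\]
So the frozen generator has spectral gap at least $\lambda e^{-2|z|}$, and $g=P^z_{r-1}f-\Pi(z)(f)$ satisfies
\[
    \cU(g^2)\le e^{2|z|}\,\Pi(z)(g^2)\le\exp\big(2|z|-2\lambda(r-1)e^{-2|z|}\big).
\]
Now apply Lemma \ref{lem:freeze} with $Y\equiv0$, $[s,t]=[0,1]$, $\eps=|z|$ and an arbitrary starting point. Together with $|P_1^0g|^2\le P_1^0(g^2)$ and \eqref{eq:heat}, it yields
\[
    |P^z_rf-\Pi(z)(f)|=|P^z_1g|\le2e^{C|z|^2}\big(P^0_1(g^2)\big)^{1/2}\le Ce^{C|z|^2}\,\cU(g^2)^{1/2}.
\]
The last two displays prove the lemma.
\end{proof}

The third lemma turns small conditional means into an almost sure bound.

\begin{lem}\label{lem:lln}
Let $\delta,\rho>0$ with $\rho\le1-2\delta$. Let $(\zeta_t)_{t\ge0}$ be a real progressively measurable process with $|\zeta_t|\le2$ and
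\[
    \big|\E[\zeta_t\mid\cF_{t-t^\rho}]\big|\le t^{-\delta}\quad\text{for all }t\ge t_0\ge1.
\]
Then $S_t=\int_0^t\zeta_r\,dr$ is $O(t^{1-\delta}\log t)$ almost surely.
\end{lem}

\begin{proof}
Fix $T\ge t_0$ and $\theta=\pm T^{\delta-1}$, and set $\varphi(t)=\E[e^{\theta S_t}]$. For $t\in[t_0,T]$ and $s=t-t^\rho$, we have $|\theta(S_t-S_s)|\le2t^{\delta-1+\rho}\le2t^{-\delta}$. Hence
\[
    e^{\theta S_s}\le Ce^{\theta S_t}\quad\text{and}\quad|e^{\theta S_t}-e^{\theta S_s}|\le Ct^{-\delta}e^{\theta S_t}.
\]
The function $\varphi$ is absolutely continuous, and for almost every $t\in[t_0,T]$,
\[
    \varphi'(t)=\theta\,\E\big[e^{\theta S_s}\,\E[\zeta_t\mid\cF_s]\big]+\theta\,\E\big[\zeta_t\,(e^{\theta S_t}-e^{\theta S_s})\big]\le CT^{\delta-1}t^{-\delta}\varphi(t).
\]
Since $\varphi(t_0)\le e^{2t_0}$, Gronwall's lemma gives $\varphi(T)\le C$, uniformly in $T$. By Markov's inequality,
\[
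    \P\big[|S_T|>2T^{1-\delta}\log T\big]\le CT^{-2}.
\]
The Borel--Cantelli lemma proves the claim along the integers, which suffices because $S$ is $2$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:R}]
We may assume $\norm{f}_\infty\le1$. By the condition on $\delta$, there is a $\rho>2a$ with $\rho\le1-2\delta$ and $3\rho/2<\gamma-\delta$. Let $t$ be large and $s=t-t^\rho\ge t/2$. From $|\mu_r(v)|\le1$, $|\partial_r\mu_r(v)|\le2/r$ and Assumption \ref{ass:beta}, we get
\[
    |Y_s|\le a\log t\quad\text{and}\quad\sup_{r\in[s,t]}|Y_r-Y_s|\le\eps:=Ct^{\rho-\gamma}\log t.
\]
Replace successively $\E[f(X_t)\mid\cF_s]$ by $P^{Y_s}_{t-s}f(X_s)$, this by $\Pi(Y_s)(f)$, and this by $\Pi(Y_t)(f)$. Lemma \ref{lem:freeze}, Lemma \ref{lem:mix} and \eqref{eq:lip} bound the three errors:
\begin{equation}\label{eq:key}
    \big|\E[\xi_t(f)\mid\cF_s]\big|\le\big(e^{C\eps^2t^\rho}-1\big)^{1/2}+C\exp\big(C|Y_s|^2-\lambda t^\rho e^{-2|Y_s|}\big)+\eps.
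\end{equation}
Since $\eps t^{\rho/2}=o(t^{-\delta})$, the first and third terms are $o(t^{-\delta})$. The second is at most $C\exp(C\log^2t-\lambda t^{\rho-2a})$, which decays faster than any power of $t$. These bounds are deterministic, so Lemma \ref{lem:lln} applies to $\zeta_t=\xi_t(f)$.
\end{proof}

\subsection{Controlling $Y_t$}\label{sec:Y}

This step involves no probability. We write $R_t(v)\in\R^N$ for the vector with coordinates $R_t(v_j)$.

\begin{prop}\label{prop:Y}
Let $0<\delta<1-\Lambda\beta_0$. On every path for which $R_t(v)=O(t^{1-\delta}\log t)$, we have $Y_t=O(t^{-\delta}\log^3t)$.
\end{prop}

\begin{proof}
By \eqref{eq:dPi} and $\Pi(0)(v)=0$,
\[
    \Pi(z)(v)=-\Gamma(z)z,\quad\text{where}\quad\Gamma(z)=\int_0^1\Cov_{\Pi(uz)}(v)\,du
\]
is a symmetric matrix with eigenvalues in $[0,\Lambda]$. Put $G_t=\int_0^t\Pi(Y_r)(v)\,dr$. Then
\begin{equation}\label{eq:G}
    Y_t=\frac{\beta(t)}{t}\big(G_t+R_t(v)\big)\quad\text{and}\quad\dot G_t=-\Gamma(Y_t)Y_t.
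\end{equation}
By Assumption \ref{ass:lower}, the function $H_t=(1+|G_t|^2)^{1/2}$ satisfies, for $t\ge t_0$,
\[
    \dot H_t=\frac{G_t\cdot\dot G_t}{H_t}\le\frac{\Lambda\beta_0}{t}H_t+\frac{\Lambda|\beta(t)|}{t}|R_t(v)|=\frac{\Lambda\beta_0}{t}H_t+O(t^{-\delta}\log^2t).
\]
Multiply by $t^{-\Lambda\beta_0}$ and integrate. As $\delta+\Lambda\beta_0<1$, this gives $H_t=O(t^{1-\delta}\log^2t)$. The claim follows from the first identity in \eqref{eq:G}.
\end{proof}

\subsection{Combining the two bounds}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<\delta<\eta$. Apply Proposition \ref{prop:R} to $f$ and to the coordinates of $v$, and then Proposition \ref{prop:Y}. By \eqref{eq:split} and \eqref{eq:lip}, almost surely
\[
    t\,|(\mu_t-\cU)(f)|\le|R_t(f)|+\norm{f}_\infty\int_0^t|Y_r|\,dr=O(t^{1-\delta}\log^3t).
\]
Letting $\delta\uparrow\eta$ along a sequence proves \eqref{eq:main}.
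\end{proof}

\section{A closer look at the role of $a$}\label{sec:a}

Holbach and Raimond suggest in \cite[Section 1.1]{HR} that the loss in the rate as $a$ grows and the upper bound on $a$ both come from their method. We confirm this for the rate. On the other hand, for general $v$ some bound on $a$ is necessary.

\subsection{Removing $a$ and $\gamma$ from the rate}

Let $\Lambda_0\le\Lambda$ be the largest eigenvalue of $\Cov_\cU(v)$.

\begin{prop}\label{prop:rate}
Under the assumptions of Theorem \ref{thm:main}, the bound \eqref{eq:main} holds with $\eta$ replaced by $\eta_*=\min\{1/2,\,1-\Lambda_0\beta_0\}$.
\end{prop}

\begin{proof}
Suppose that $\mu_t(v)=o(t^{-\alpha})$ almost surely for some $\alpha>0$. We show that \eqref{eq:main} then holds with the exponent $\min\{\eta_*,\gamma+\alpha\}$. This suffices: Theorem \ref{thm:main} provides a first $\alpha$, and as long as $\gamma+\alpha<\eta_*$, the conclusion for the coordinates of $v$ lets us increase $\alpha$ by $\gamma/2$.

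Let $\norm{f}_\infty\le1$ and $0<\delta<\min\{\eta_*,\gamma+\alpha\}$. Choose $\rho\in(0,1-2\delta]$ with $3\rho/2<\min\{1,\gamma+\alpha\}-\delta$. For large $t$, $s=t-t^\rho$ and $r\in[s,t]$,
\begin{align*}
    |Y_r-Y_s|&\le|\beta(r)-\beta(s)|\,|\mu_s(v)|+|\beta(r)|\,|\mu_r(v)-\mu_s(v)|\\
    &\le\eps:=Ct^\rho\big(t^{-\gamma}|\mu_s(v)|+t^{-1}\log t\big),
\end{align*}
and \eqref{eq:key} holds with this $\cF_s$-measurable $\eps$. On the event $A_t=\{|\mu_s(v)|\le s^{-\alpha}\}\in\cF_s$, we have $|Y_s|\le1$ for $t\ge t_0$, and $\eps t^{\rho/2}=o(t^{-\delta})$ uniformly. Hence Lemma \ref{lem:lln} applies to $\zeta_t=1_{A_t}\xi_t(f)$, with $\zeta_t=0$ for $t<t_0$. Almost surely $A_t$ occurs for all large $t$, so $R_t(f)=O(t^{1-\delta}\log t)$.

Finally, choose $\Lambda'>\Lambda_0$ with $\delta<1-\Lambda'\beta_0$. Since $Y_t\to0$, the eigenvalues of $\Gamma(Y_t)$ eventually lie in $[0,\Lambda']$. So the proof of Proposition \ref{prop:Y} works with $\Lambda'$ in place of $\Lambda$, and we conclude as in Section \ref{sec:end}.
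\end{proof}

\subsection{Trapping for large $a$}

When the weight grows too fast, the process can stay in a local minimum forever, as in simulated annealing with overly fast cooling \cite{Hajek}. The example below relies on a local minimum that is not global. It says nothing about the case $v(x)=x$ on the sphere.

\begin{prop}
Let $\M=\R/2\pi\mathbb{Z}$ and $N=1$, and let $v$ satisfy Assumption \ref{ass:v} with $v(x)=\frac12+x^2$ for $|x|\le\frac12$. Let $X_0=0$ and $\beta(t)=b\log(1+t)$ with $b\ge32$. Then, with positive probability, $|X_t|<\frac12$ for all $t$. In particular, $\mu_t$ does not converge to $\cU$ almost surely.
\end{prop}

\begin{proof}
Let $\tau$ be the hitting time of $\{\pm\frac12\}$ and $k=\beta/2$. Choose $T\ge1$ such that $k'\le k^2$ on $[T,\infty)$ and
\[
    q:=2T^{-2}+\int_T^\infty k(r)r^{-2}dr<1.
\]
Before $\tau$, the drift of $X$ is $-2Y_tX_t$, with $Y_t\ge k(t)$. By It\^o's formula and the inequality $(1-u)e^u\le1$, for $T\le t<\tau$ the drift of $\psi_t=\exp(k(t)X_t^2/2)$ is
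\[
    \big(k+k^2X_t^2-2kY_tX_t^2+\tfrac12k'X_t^2\big)\psi_t\le k\big(1-\tfrac12kX_t^2\big)\psi_t\le k.
\]
Thus, on $\{\tau>T\}$, the process $Z_t=t^{-2}\psi_t+\int_t^\infty k(r)r^{-2}dr$, $t\ge T$, stopped at $\tau$, is a nonnegative supermartingale. If $T<\tau<\infty$, then $Z_\tau\ge\tau^{-2}(1+\tau)^{b/16}\ge1$. The event $\{\tau>T,\ \psi_T\le2\}$ has positive probability by Girsanov's theorem, since the drift of $X$ is bounded on $[0,T]$. On this event, optional stopping gives $\P[\tau<\infty\mid\cF_T]\le Z_T\le q<1$.
\end{proof}

\end{document}
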